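\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\eps}{\varepsilon}

\title{Reinforcement and Independence of Clones\\ Determine a Unique Ranking Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule satisfies reinforcement if merging two electorates that agree on
some outcomes selects exactly those outcomes. It is independent of clones if
adding near-copies of a candidate does not affect the standing of the others.
For rules that elect winners, these requirements are known to be incompatible.
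We show that for rules that output rankings they are compatible and that,
together with four mild conditions, they determine a single rule. This rule,
which appears to be new, eliminates the candidates in an order that minimizes
the total number of vote transfers. It violates the Pareto principle on five
candidates, so our characterization also yields an impossibility theorem. The
rule is NP-hard to compute, but is fixed-parameter tractable with respect to the
largest degree of a P-node in the clone structure of the election.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many collective decisions end in a ranking: a committee orders job applicants,
or a benchmark orders competing systems. The list of candidates is seldom fixed
by nature. It may contain several variants of one proposal, and an interested
party may add more. Tideman~\cite{tid} called candidates that every voter ranks
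consecutively \emph{clones}, and asked that the outcome be independent of their
presence. Elkind, Faliszewski and Slinko~\cite{efs} characterized the families
of clone sets that elections can have, represented them by PQ-trees, and
suggested using this structure to choose better voting procedures. Berker et
al.~\cite{ber} have since used these trees to construct rules that treat clones
consistently.

The electorate is not fixed by nature either, and the classical requirement here
is \emph{reinforcement}: if two electorates agree on some outcomes, then their
union should choose exactly those outcomes. Reinforcement is the main axiom
behind scoring rules~\cite{smi,you} and Kemeny's rule~\cite{yl}. It is in
tension with independence of clones. Brandl, Brandt and
Seedig~\cite{bbs,bb} proved that, under standard background assumptions, no
deterministic rule for electing winners satisfies both, and they obtained a
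positive result by passing to lotteries. For deterministic rules that output
rankings, the familiar examples suggest the same conflict. Kemeny's rule and the
usual scoring rules are not independent of clones~\cite{bbp}, whereas ranked
pairs fails reinforcement~\cite{cs}. Single transferable vote (STV) comes
closest. Freeman, Brill and Conitzer~\cite{fbc} showed that it is the only
clone-independent rule among those that repeatedly eliminate the loser of a
scoring rule; see Lederer~\cite{led} for further characterizations of such
sequential rules. However, STV satisfies only one half of
reinforcement~\cite{crx}.

In this paper we determine which ranking rules satisfy both requirements. Every
ranking can be read, from the bottom up, as an order of elimination, and each
elimination transfers some votes. STV greedily minimizes the number of transfers
in the current round. The \emph{minimum-transfer rule} minimizes their total
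number. We show that it satisfies reinforcement and is independent of clones.
Our main result is that it is the \emph{only} such rule that is neutral,
continuous, and meets two weak unanimity conditions. We do not assume that the
rule is defined by scores, that it proceeds in rounds, or that it depends only
on pairwise majorities. As a consequence, no neutral and continuous rule
combines reinforcement, independence of clones and the Pareto principle.
Throughout, voters may carry arbitrary nonnegative real weights.

Our proof separates convex sets of profiles by hyperplanes, a method due to
Young~\cite{you}. Its last step uses the correspondence between rankings and
paths through the subsets of the candidates, which comes from the theory of
random utility~\cite{fal,fio}. The statistic that our rule minimizes is a number
of records of a permutation. Records have been studied as a model of random
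permutations~\cite{abnp}, but we know of no earlier use of them as a voting
rule. Most proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a finite set of \emph{candidates}, taken from an infinite universe. A
\emph{ranking} is a linear order over $C$, which we write as a word with the
best candidate first. A \emph{profile} $P$ assigns a nonnegative real weight to
each ranking, not all weights being zero. The rankings of positive weight are
its \emph{votes}. We write profiles as sums, such as $2\cdot abc+bca$. We write
$r-z$ and $P-z$ for the result of deleting candidate $z$. A \emph{ranking rule}
$f$ maps each profile, over any candidate set, to a nonempty set of rankings.
Anonymity is thus built into the model.

A set $K\subseteq C$ is a \emph{clone set} of $P$ if its members are consecutive
in every vote. For any ranking $r$, let $r/K$ be obtained by replacing the
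highest member of $K$ with a single candidate, also called $K$, and deleting the
other members. We call $r$ a \emph{lift} of $r/K$. Applying this operation to
each vote gives the \emph{decloned} profile $P/K$.

\begin{definition}\label{def:adm}
A ranking rule $f$ is \emph{admissible} if it satisfies the following axioms.
\begin{description}
\item[Reinforcement.] If $f(P)\cap f(Q)\ne\emptyset$, then
  $f(P+Q)=f(P)\cap f(Q)$.
\item[Independence of clones.] If $K$ is a clone set of $P$, then
  $f(P/K)=\{r/K\mid r\in f(P)\}$.
\item[Neutrality.] Renaming the candidates in $P$ renames them in $f(P)$.
\item[Continuity.] If $P_n\to P$ and $r\in f(P_n)$ for all $n$, then
  $r\in f(P)$.
\item[Faithfulness.] $f(ab)=\{ab\}$.
\item[Clone unanimity.] If $z$ is the lowest member of a clone set $K$ in every
  vote of $P$, then some ranking in $f(P)$ puts $z$ below the rest of $K$.
\end{description}
\end{definition}

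This form of independence of clones is the one used for rankings in~\cite{fbc}.
Call a rule \emph{weakly Paretian} if, in every profile, at least one chosen
ranking respects all comparisons on which the votes are unanimous. Clone
unanimity is a special case of this property.

\begin{example}\label{ex:stv}
STV repeatedly eliminates a candidate with the fewest first places, and returns
the reversed elimination orders for all ways of breaking ties. On
$P=3\cdot abc+2\cdot bca+2\cdot cab$ it returns $\{abc,cab\}$, and on
$Q=2\cdot abc$ it returns $\{abc,acb\}$. On $P+Q$ it returns $\{abc,acb\}$, so
it violates reinforcement.
\end{example}

\section{The Minimum-Transfer Rule}\label{sec:rule}

For $x\in S\subseteq C$, let $t_P(x,S)$ be the total weight of the votes whose
favorite member of $S$ is $x$. This is the weight that must be transferred if
$x$ is eliminated when the remaining candidates are those in $S$.

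\begin{definition}\label{def:mt}
The \emph{cost} of a ranking $r=r_1\cdots r_m$ is
\[
\cost_P(r)=\sum_{j=2}^{m} t_P\bigl(r_j,\{r_1,\dots,r_j\}\bigr).
\]
The \emph{minimum-transfer rule} $\MT$ returns all rankings of minimum cost.
\end{definition}

Equivalently, each voter reads $r$ from the top, and pays $1$ for every
candidate after the first that she prefers to all earlier ones.

\begin{example}
Let $P=5\cdot abc+4\cdot bac+3\cdot cba$. STV eliminates $c$ and then $a$, and
returns $bac$ at cost $3+5=8$. The rankings $abc$, $acb$, $bca$, $cab$, $cba$
cost $10$, $7$, $8$, $13$, $14$, respectively. Thus $\MT(P)=\{acb\}$.
\end{example}

For a clone set $K$, let $P_K$ consist of the votes whose favorite candidate is
in $K$, restricted to $K$; here we allow $P_K=0$. Given a ranking $r$, call all
members of $K$ except the highest one \emph{spare}. The next proposition shows
that the cost of eliminating the spare clones separates from the rest.

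\begin{proposition}\label{pro:split}
If $K$ is a clone set of $P$, then
$\cost_P(r)\ge\cost_{P/K}(r/K)+\cost_{P_K}(r|_K)$ for every ranking $r$.
Equality holds if the spare clones occupy the last positions of $r$.
\end{proposition}

\begin{theorem}\label{thm:exist}
The minimum-transfer rule is admissible.
\end{theorem}
\begin{proof}
The cost is linear in $P$, which gives reinforcement and continuity. Neutrality
and faithfulness are immediate. Let $K$ be a clone set, and let $s$ and $\rho$
be optimal for $P/K$ and $P_K$. In $s$, replace $K$ by the first candidate of
$\rho$, and append the rest of $\rho$ at the end. By
Proposition~\ref{pro:split}, the resulting ranking is optimal for $P$, and the
optimal cost for $P$ is the sum of the optimal costs for $P/K$ and $P_K$. Hence
every optimal $s$ has an optimal lift, and $r/K$ is optimal whenever $r$ is.
This is independence of clones. Finally, if $z$ is last in every vote of $P_K$,
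then moving $z$ to the end of $\rho$ does not increase any voter's payment. This
gives clone unanimity.
\end{proof}

A candidate that stays in the race can spare its supporters a long sequence of
transfers, even if everybody prefers some other candidate to it. This has the
following consequence.

\begin{proposition}\label{pro:pareto}
There is a profile over five candidates in which every voter prefers $x$ to $y$,
but the unique minimum-transfer ranking puts $y$ above $x$.
\end{proposition}

\section{Axiomatic Characterization of the Minimum-Transfer Rule}\label{sec:char}

Our main result is the converse of Theorem~\ref{thm:exist}.

\begin{theorem}\label{thm:main}
The minimum-transfer rule is the only admissible ranking rule.
\end{theorem}

Together with Proposition~\ref{pro:pareto}, it gives an impossibility theorem.

\begin{corollary}\label{cor:imp}
No neutral, continuous, faithful and weakly Paretian ranking rule satisfies both
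reinforcement and independence of clones.
\end{corollary}

Four of the axioms are easily seen to be necessary in Theorem~\ref{thm:main}.
Kemeny's rule violates only independence of clones, STV violates only
reinforcement, and the rule that always returns all rankings violates only
faithfulness. For clone unanimity, add to $t_P(x,S)$ half the weight of the
votes that rank $x$ last within $S$. The proof of Proposition~\ref{pro:split}
still applies, now using the votes that rank $K$ first or last, but the modified
rule maps $abc$ to $\{acb\}$.

The rest of this section describes the proof. Let $f$ be admissible, and take
the candidates to be $1,\dots,m$.
\smallskip

\noindent\textbf{Cells and Walls.}\quad
Let $U$ be the profile that gives weight $1$ to every ranking. By neutrality all
rankings are chosen at $U$, so adding a multiple of $U$ never changes the
outcome. We may therefore extend $f$ to the space $V$ of all real weight
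vectors, by adding a large multiple of $U$. Reinforcement and continuity
continue to hold on $V$. We apply the two axioms about clones to genuine
profiles only. On two candidates, faithfulness now shows that $f$ is majority
rule.

The \emph{cell} of a ranking $r$ is $\Gamma_r=\{P\in V\mid r\in f(P)\}$. A
\emph{wall between $r$ and $r'$} is a nonzero linear functional on $V$ that is
nonnegative on $\Gamma_r$ and nonpositive on $\Gamma_{r'}$. We say that $f$ is
\emph{decisive} on $m$ candidates if $|f(P)|=1$ for some $P$. We call $r$ and
$r'$ \emph{neighbors} if $f(P)=\{r,r'\}$ for some $P$.

\begin{proposition}\label{pro:geo}
(1) Cells are closed convex cones, and $f(P')\subseteq f(P)$ for all $P'$ close
to $P$.
(2) If $X$ is a convex subset of a cell, then $f$ is constant on the relative
interior of $X$, and the rankings chosen there are chosen throughout $X$.

Suppose further that $f$ is decisive on $m$ candidates.
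(3) There is a wall $u$ between any two distinct rankings $r$ and $r'$, and
$u(P)>0$ whenever $f(P)=\{r\}$.
(4) If $r$ and $r'$ are neighbors, then $u$ is unique up to a positive factor,
and whenever $u(P)=0$ we have $r\in f(P)$ if and only if $r'\in f(P)$.
\end{proposition}

We refer to the last assertion as the \emph{tie property}. Let $r=12\cdots m$,
let $r^j$ be obtained from $r$ by swapping $j$ and $j+1$, and put
$\Delta_j(P)=\cost_P(r^j)-\cost_P(r)$. For a single vote $\sigma$, restrict
$\sigma$ to $\{1,\dots,j+1\}$. Then $\Delta_j(\sigma)$ is $1$ if the restriction
begins with $j,j+1$, it is $-1$ if the restriction begins with $j+1,j$, and it
is $0$ otherwise. It turns out that these $m-1$ functionals determine the rule.

\begin{proposition}\label{pro:adjacent}
Suppose that $f$ is decisive on $m$ candidates and that, for every $j<m$, the
rankings $r$ and $r^j$ are neighbors with wall $\Delta_j$. Then $f=\MT$ on $m$
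candidates.
\end{proposition}

\noindent\textbf{Three Candidates.}\quad
We show in the appendix that $f$ is decisive on three candidates and that $123$
and $132$ are neighbors. The wall $B$ between them changes sign when $2$ and $3$
are exchanged, so it is described by three numbers:
\[
\ell=B(123),\qquad \mu=B(213),\qquad \omega=B(231).
\]
For Kemeny's rule $(\ell,\mu,\omega)=(1,1,1)$, and for $\MT$ it is $(0,0,1)$.
Three-candidate elections alone do not distinguish these rules, so we must look
at larger ones. Our tool is that an admissible rule induces further admissible
rules inside a clone set.

Given a profile $Q$ and a new candidate $h$, let $hQ$ and $Qh$ be obtained by
putting $h$ first, respectively last, in every vote. For $0\le\theta<1$, let
$Q^\theta=hQ+\theta\cdot Qh$. The candidates of $Q$ form a clone set in
$Q^\theta$, and $h$ beats this set by a majority. Hence $h$ is first in every
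ranking in $f(Q^\theta)$. Define
\[
f_\theta(Q)=\{\rho\mid h\rho\in f(Q^\theta)\}.
\]
The rule $f_\theta$ inherits all axioms except possibly faithfulness, and it is
faithful if $\ell+\theta\omega>0$. Comparing $f$ with these rules on four
candidates gives the next two results.

\begin{proposition}\label{pro:ell}
Every admissible rule has $\ell=0$.
\end{proposition}

\begin{proposition}\label{pro:mu}
Every admissible rule has $\mu=0$ and agrees with $\MT$ on three candidates.
\end{proposition}

\noindent\textbf{Many Candidates.}\quad
The inductive step applies the hypothesis both to $f$ and to the rules
$f_\theta$. In every vote the candidate $m$ is adjacent to some other candidate,
and so forms a clone set with it. This lets us carry walls from $m-1$ candidates
to $m$ candidates.

\begin{proposition}\label{pro:step}
Let $m\ge4$. If every admissible rule agrees with $\MT$ on fewer than $m$
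candidates, then every admissible rule agrees with $\MT$ on $m$ candidates.
\end{proposition}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:exist} and
Propositions~\ref{pro:mu} and~\ref{pro:step}.

\section{Computing Minimum-Transfer Rankings}\label{sec:comp}

Like Kemeny's rule, the minimum-transfer rule is hard to compute in general. In
this section weights are integers.

\begin{theorem}\label{thm:np}
It is NP-hard to find a ranking in $\MT(P)$.
\end{theorem}

Clones make the problem easier. Elkind et al.~\cite{efs} show that the clone
sets of a profile are described by a PQ-tree, computable in polynomial time,
whose leaves are the candidates. The leaves below any node form a clone set, and
so do the leaves below any run of consecutive children of a Q-node.

\begin{theorem}\label{thm:fpt}
Suppose that every P-node of this tree has at most $d$ children. Then a ranking
in $\MT(P)$ can be found in time $2^d$ times a polynomial in the size of $P$.
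\end{theorem}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that reinforcement and independence of clones can be reconciled
for ranking rules, and that under mild conditions the minimum-transfer rule is
the only way to do so. The price is the Pareto principle, and
Corollary~\ref{cor:imp} shows that this price cannot be avoided.

Several questions remain. Our uniqueness proof uses real weights, and we do not
know whether it extends to rules defined only for integer weights. We have not
determined whether neutrality and continuity are necessary. Finally, if
reinforcement is weakened to $f(P)\cap f(Q)\subseteq f(P+Q)$, then STV also
qualifies. It would be interesting to know whether STV and $\MT$ are then the
only rules that choose a unique ranking on almost all profiles.

\appendix

\section{Material Missing from Section~\ref{sec:rule}}

\begin{proof}[Proof of Proposition~\ref{pro:split}]
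Let $S_x$ consist of $x$ and the candidates above it in $r$. Since $K$ is
consecutive in every vote, decloning does not change $t_P(x,S_x)$ unless $x$ is
spare. Hence
\begin{equation}\label{eq:split}
\cost_P(r)=\cost_{P/K}(r/K)+\sum_{x\text{ spare}}t_P(x,S_x).
\end{equation}
For a spare $x$, the votes whose favorite candidate is in $K$ contribute exactly
$t_{P_K}(x,S_x\cap K)$ to $t_P(x,S_x)$. The other votes contribute nothing if
$S_x\supseteq C\setminus K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pareto}]
Let $P=15\cdot abcxy+5\cdot bcaxy+2\cdot cxayb+xycba$. A ranking that does not
start with $a$ costs at least $15$. A ranking that starts with $a$ and has $c$
above $b$ costs at least $10$. In each remaining ranking, the first twenty
voters pay $5$ in total. If $x$ is above $c$, the next two voters pay $4$ and
the last voter pays at least $1$. If $x$ is below $c$, the next two voters pay
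$2$, and the last voter pays $2$ if $y$ is above $b$ and at least $3$ otherwise.
Thus $aybcx$, of cost $9$, is the unique optimum.
\end{proof}

\section{Material Missing from Section~\ref{sec:char}}

Throughout this section $f$ is admissible and $\eps>0$ is sufficiently small.

\subsection{Cells and Walls}

\begin{proof}[Proof of Proposition~\ref{pro:geo}]
(1) Reinforcement gives $f(kP)=f(P)$ for positive integers $k$, and continuity
extends this to all real $k>0$. So cells are closed convex cones. The last claim
holds because there are finitely many cells.

(2) Let $P_0$ be in the relative interior of $X$, and let $P\in X$. Then $P_0$
is a proper convex combination of $P$ and some $P'\in X$. Hence
$f(P_0)=f(P)\cap f(P')\subseteq f(P)$.

(3) By (1), a point with outcome $\{r\}$ is interior to $\Gamma_r$, and by
neutrality there is such a point for every $r$. By (2), the outcome is $\{r\}$
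on the whole interior of $\Gamma_r$. So distinct cells have disjoint interiors
and can be separated. A wall is positive on the interior of $\Gamma_r$.

(4) Let $f(P_0)=\{r,r'\}$. Near $P_0$ the two cells cover $V$, so they coincide
there with the half-spaces $u\ge0$ and $u\le0$. This gives uniqueness. If
$r\in f(P)$ and $u(P)=0$, then $P_0-\eps P\in\Gamma_r$. Reinforcement gives
$f(P_0)=f(P_0-\eps P)\cap f(P)$, so $r'\in f(P)$. The converse is symmetric.
\end{proof}

We use the following conventions. If $r'$ arises from $r$ by exchanging two
candidates, we choose the wall between them to be \emph{antisymmetric}, that is,
to change sign under this exchange. This is possible because we may subtract the
exchanged copy of a wall from the wall. For a functional $u$ and a ranking
$\rho$, let $u[\rho](\sigma)$ be the value of $u$ on the vote obtained from
$\sigma$ by renaming each $\rho_i$ to $i$. By neutrality, a wall at
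$12\cdots m$ becomes in this way the corresponding wall at $\rho$.

For $m\ge3$, write $v,y,z$ for the last three candidates of $r=12\cdots m$. Let
$A_m$ be a wall between $r$ and $r^{m-2}$, and let $B_m$ be a wall between $r$
and $r^{m-1}$. Let $u^\circ(\sigma)$ be the sum of $u$ over the three votes
obtained from $\sigma$ by cyclically renaming $v,y,z$.

In the next three lemmas, $f$ is assumed to be decisive on every candidate set
on which walls are used, and also on the decloned candidate set.

\begin{lemma}\label{lem:lift}
Suppose that $K$ is a clone set of $P$, that $f(P)=\{\rho,\rho'\}$, and that
$\rho/K\ne\rho'/K$. Let $u$ be the wall between $\rho$ and $\rho'$, and $W$ the
wall between $\rho/K$ and $\rho'/K$. Then there is $c>0$ such that
$u(\sigma)=c\,W(\sigma/K)$ for all $\sigma$ in which $K$ is consecutive.
\end{lemma}
\begin{proof}
Let $Q$ be a profile with clone set $K$. If $W(Q/K)>0$, then
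$f((P+\eps Q)/K)=\{\rho/K\}$. Hence $f(P+\eps Q)=\{\rho\}$ and $u(Q)>0$.
Likewise $W(Q/K)<0$ implies $u(Q)<0$. Since $W$ is nonzero and vanishes at $U$,
both signs occur. So the two functionals are positive multiples of each other.
\end{proof}

\begin{lemma}\label{lem:string}
Suppose that $x'$ is directly below $x$ in every vote of $P$, and let
$K=\{x,x'\}$. Then every $s\in f(P/K)$ has a lift in $f(P)$ that puts $x$ above
$x'$.
\end{lemma}
\begin{proof}
Take a profile $E$ with $f(E)=\{s\}$, and let $E'$ be obtained by replacing $K$
with $xx'$. Then $f((P+\eps E')/K)=\{s\}$, so clone unanimity gives the required
lift in $f(P+\eps E')$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:hex}
Suppose that $f(P)$ consists of the six rankings obtained from $r$ by permuting
$v,y,z$. If $A_m^\circ\ne0$, then $B_m^\circ=\xi A_m^\circ$ for some $\xi\ge0$.
\end{lemma}
\begin{proof}
Arrange the six rankings, named by their last three candidates, in the cycle
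$vyz$, $yvz$, $yzv$, $zyv$, $zvy$, $vzy$. The walls from each ranking to the
next are
\[
A_m[vyz],\quad -B_m[yzv],\quad A_m[yzv],\quad -B_m[zvy],\quad A_m[zvy],\quad
-B_m[vyz].
\]
They all vanish at $P$. If all six were negative at some $D\in V$, then
$P+\eps D$ would lie in no cell. By Gordan's theorem, a nontrivial nonnegative
combination of them is therefore zero. Summing over the cyclic renamings gives
$c_1A_m^\circ=c_2B_m^\circ$, with $c_1,c_2\ge0$ not both zero. Since
$A_m^\circ\ne0$, we have $c_2>0$.
\end{proof}

We also note how walls pass to $f_\theta$, with $h=1$. If $f_\theta$ is decisive
on $m-1$ candidates, then $f$ is decisive on $m$ candidates. Moreover, if $u$ is
a wall of $f$ between $1\rho$ and $1\rho'$, then
\begin{equation}\label{eq:derived}
\sigma\mapsto u(1\sigma)+\theta\,u(\sigma1)
\end{equation}
is a wall of $f_\theta$ between $\rho$ and $\rho'$. It is nonzero by
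Proposition~\ref{pro:geo}(3).

\subsection{Adjacent Walls Determine the Rule}

A \emph{step} is a pair $(x,S)$ with $x\in S\subseteq C$. A ranking $\rho$
\emph{uses} the steps $(\rho_j,\{\rho_1,\dots,\rho_j\})$ for $j=1,\dots,m$, and
\emph{avoids} all others. Including the first step in the cost adds the same
amount to all rankings, and we do so in this subsection.

\begin{lemma}\label{lem:steps}
For each step $e$ there is $P_e\in V$ under which all rankings that avoid $e$
have the same cost, and all rankings that use $e$ cost exactly $1$ more.
\end{lemma}
\begin{proof}
We first show that every array $t(x,S)$ with $\sum_{x\in S}t(x,S)=0$ for all $S$
equals $t_P$ for some $P\in V$. Suppose that
$\sum_{(x,S)}g(x,S)\,t_\sigma(x,S)=0$ for every vote $\sigma$. Compare two votes
that differ by swapping adjacent candidates $x,x'$, and let $L$ be the set of
candidates below both. We get
\[
\sum_{T\subseteq L}\bigl(g(x,T\cup\{x,x'\})-g(x',T\cup\{x,x'\})\bigr)=0 .
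\]
By induction on $|L|$, the number $g(x,S)$ does not depend on $x$. So $g$ is
orthogonal to $t$, and the claim follows by linear duality.

Now set $t(x,S)=\mathbf 1[(x,S)=e]+\pi(S)-\pi(S\setminus\{x\})$, where
$\pi(\emptyset)=0$ and $\pi(S)$ is chosen recursively to make
$\sum_{x\in S}t(x,S)=0$. The terms $\pi$ telescope along every ranking.
\end{proof}

Summing $P_e$ over the steps that $r$ avoids and adding a large multiple of $U$,
we obtain a profile with all weights positive and outcome $\{r\}$ under $\MT$.
Summing over the steps that both $r$ and $r^j$ avoid gives such a profile with
outcome $\{r,r^j\}$.

\begin{proof}[Proof of Proposition~\ref{pro:adjacent}]
Let $\rho\in f(P)$, and let $\rho'$ differ from $\rho$ by an adjacent swap. By
assumption, $\rho'$ costs at least as much as $\rho$, and if the costs are equal
then $\rho'\in f(P)$. In particular, if all rankings have the same cost under
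$P$, then all are chosen.

Consider $P_e$ for $e=(x,S)$. A ranking that uses $e$ has a cheaper adjacent
ranking, so it is not chosen. The rankings that avoid $e$ are connected by
adjacent swaps. Indeed, fix $\rho$ that uses $e$. A ranking avoids $e$ exactly
if it disagrees with $\rho$ on some pair taken from two different blocks among
$S\setminus\{x\}$, $\{x\}$ and $C\setminus S$. Such a disagreement persists as
we sort the ranking, by adjacent swaps, into the reverse of $\rho$. Hence
$f(P_e)$ is the set of all rankings that avoid $e$.

Now let $P$ be arbitrary. Let $D(S)$ be the minimum cost of a ranking of $S$,
with $D(\emptyset)=0$, and put
$\lambda_{(x,S)}=t_P(x,S)+D(S\setminus\{x\})-D(S)\ge0$. The cost of a ranking is
$D(C)$ plus the sum of $\lambda_e$ over the steps it uses. Thus $\MT(P)$
consists of the rankings that avoid every $e$ with $\lambda_e>0$, and all
rankings have the same cost under $P-\sum_e\lambda_eP_e$. By reinforcement,
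$f(P)=\bigcap_{\lambda_e>0}f(P_e)=\MT(P)$.
\end{proof}

\subsection{Three Candidates}

Let $M_{xx'}(P)$ be the majority margin of $x$ over $x'$. Let $\delta_x(P)$ be
the weight of the votes that rank $x$ first, minus the weight of those that rank
$x$ last. Put
\[
Z=123+231+312,\qquad Z'=132+213+321 .
\]
Let $\Sigma$ be the set of profiles in which $\{2,3\}$ is a clone set and
$M_{12}=0$. At each of them, $f$ chooses some ranking that starts with $1$ and
some ranking that does not.

\begin{lemma}
The rule $f$ is decisive on three candidates, and $123$ and $132$ are neighbors.
\end{lemma}
\begin{proof}
Independence of clones gives $f(123)\subseteq\{123,132\}$ and
$f(123+132)=\{123,132\}$. Suppose that $f$ is not decisive. Some cell, and hence
every cell, has an interior. By Proposition~\ref{pro:geo}(2), the outcome on the
interior of $\Gamma_{123}$ is $\{123,132\}$, so $\Gamma_{123}=\Gamma_{132}$.
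Thus there are just three distinct cells $G_1,G_2,G_3$, one for each top
candidate, with disjoint interiors. By the same proposition and the symmetry
between $2$ and $3$, all three contain $\Sigma$. An antisymmetric functional
separating $G_1$ from $G_2$ vanishes on $\Sigma$ and is positive at $123$. It is
therefore a positive multiple of $M_{12}$. So the top candidate never loses a
majority comparison, which is impossible at $Z$.
\end{proof}

Write $A=A_3$ and $B=B_3$, and put $a=A(123)$, $b=A(132)$, $c=A(312)$. Let
$\Sigma^+=\Sigma\cap\Gamma_{123}$. By the tie property,
$\Sigma^+=\{P\in\Sigma\mid B(P)\ge0\}$. On $\Sigma$ we have
\[
B(P)=\ell\,\bigl(P(123)-P(132)\bigr)+\omega\,\bigl(P(231)-P(321)\bigr),
\]
so $\Sigma^+$ has the same dimension as $\Sigma$. Let $\mathcal S$ be the
outcome on the relative interior of $\Sigma^+$. It contains $123$ and some
ranking that does not start with $1$.

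\begin{lemma}\label{lem:three}
We have $\ell\ge0$, $(\ell,\omega)\ne(0,0)$, and
$\mathcal S\subseteq\{123,213,231,321\}$. Moreover:
\begin{enumerate}
\item[(a)] If $231\in\mathcal S$, then every chosen ranking has $\delta\ge0$ for
its first candidate and $\delta\le0$ for its last. After rescaling $A$, we have
$a=c=\ell=\omega>0$ and $b=\mu\le\ell$. Also $Z\in\Gamma_{123}$.
\item[(b)] If $213\in\mathcal S$, then $A$ is a positive multiple of $M_{12}$,
and $\mu\ge\ell$ and $\omega\ge\ell$.
\item[(c)] If $321\in\mathcal S$, then $Z'\in\Gamma_{123}$, $\ell>0>\omega$, and
$(c,a)=-k(\ell,\omega)$ for some $k>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:string}, $\Gamma_{123}$ contains $123$ and $123+231$. Hence
\begin{equation}\label{eq:corner}
\ell\ge0,\qquad a\ge0,\qquad \ell+\omega\ge0,\qquad a\ge b .
\end{equation}
On the votes $123,132,231,321$, the functional $B[213]$ takes the values
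$\mu,\omega,-\ell,-\mu$. Suppose that $\ell=\omega=0$. Then $\Sigma^+=\Sigma$,
and by symmetry $213$ or $231$ is chosen throughout $\Sigma$. So $B[213]$ has
constant sign on $\Sigma$. This forces $\mu=0$ and hence $B=0$, a contradiction.
Thus $(\ell,\omega)\ne(0,0)$ and $132\notin\mathcal S$.

Let $\rho\in\mathcal S\setminus\{123\}$, and let $u$ be a wall between $123$ and
$\rho$. It vanishes on $\Sigma^+$. It is positive at any profile with clone set
$\{2,3\}$, $M_{12}>0$ and $B>0$, since the outcome there is $\{123\}$. So, after
scaling, $u$ takes the values $1,1,-1,-1$ on $123,132,231,321$. If $\rho=213$ or
$\rho=321$, antisymmetry gives $u=M_{12}$ or $u=M_{13}$, respectively. By
neutrality, one of $Z$ and $Z'$ has all of $123,231,312$ in its outcome. If
$\rho=231$ or $\rho=312$, then $u$ vanishes on that profile and on $Z+Z'=U$.
Hence $u(Z)=u(Z')=0$, which gives $u=\delta_1$.

If $\rho=312$, it follows that the middle candidate of a chosen ranking always
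has $\delta\le0$. But at $2\cdot123+213$ clone unanimity gives a ranking with
$3$ last, while $\delta_1,\delta_2>0$. So $312\notin\mathcal S$.

(a) The signs of $\delta$ follow from $u=\delta_1$. Let $P\in V$ satisfy
$\delta_2(P)=0<\delta_1(P)$. At nearby points with $\delta_2<0$ only $123$ and
$132$ can be chosen, so $B(P)>0$ implies $P\in\Gamma_{123}$ and $A(P)\ge0$. At
nearby points with $\delta_2>0$ only $123$ and $213$ can be chosen, so $A(P)>0$
implies $B(P)\ge0$. Thus $A$ and $B$ never have opposite signs on the hyperplane
$\delta_2=0$. Neither vanishes on all of it, because $\delta_2$ is not
antisymmetric. After rescaling $A$, we therefore have $B=A+\kappa\delta_2$ for
some $\kappa$. Evaluating at $123$, $321$, $132$, $231$, $213$ gives
\[
\ell=a,\qquad \omega=c,\qquad \kappa=\ell+b=\omega+b=\mu+a .
\]
With \eqref{eq:corner}, this yields the stated relations. Finally,
$A(Z')=\mu-2\ell<0$, so it is $Z$ that lies in $\Gamma_{123}$.

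(b) We may take $u=A$. Also $B[213]\ge0$ on $\Sigma^+$. Evaluate this at
$123+231$ and at $123+132+231+321$.

(c) Here $M_{13}\ge0$ on $\Gamma_{123}$, so $Z\notin\Gamma_{123}$ and
$Z'\in\Gamma_{123}$. This rules out case (a). It also rules out case (b), since
no candidate beats both others in $Z$. So $\mathcal S=\{123,321\}$. On profiles
with clone set $\{2,3\}$,
\[
A[321](P)=-c\,\bigl(P(123)-P(132)\bigr)-a\,\bigl(P(231)-P(321)\bigr).
\]
This is nonnegative on $\Sigma^+$. It is not identically zero, since near the
relative interior of $\Sigma^+$ the profiles with $M_{12}<0$ have outcome
$\{321\}$. Hence $(c,a)=-k(\ell,\omega)$ with $k>0$. By \eqref{eq:corner},
$\omega\le0$ and so $\ell>0$. Then $f(123)=\{123\}$, so $a>0$ and $\omega<0$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:ell}}

Suppose that $\ell>0$. Then $f_0$ is admissible. Decloning $\{h,h'\}$ in $hh'Q$
shows that $f_0(h'Q)=\{h'\rho\mid\rho\in f_0(Q)\}$. Replacing $f$ with $f_0$, we
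may therefore assume that
\[
f(hQ)=\{h\rho\mid \rho\in f(Q)\}\quad\text{for all }Q .
\]
Then $f(123)=\{123\}$ and $f(1234)=\{1234\}$. So we still have $\ell>0$, and we
scale $B$ so that $\ell=1$. On votes that start with $1$, the walls $A_4$ and
$B_4$ restrict to walls of $f$ on $\{2,3,4\}$, and we take $A$ and $B$ to be
these restrictions. Since $f(1234+1243)=\{1234,1243\}$, Lemma~\ref{lem:lift}
applies with the clone set $\{1,2\}$. Altogether,
\begin{gather*}
B_4(1234)=B_4(2134)=1,\qquad B_4(1324)=B_4(3124)=\mu,\\
B_4(1342)=B_4(3412)=B_4(3421)=\omega .
\end{gather*}
Put $\alpha=B_4(2341)$ and $\beta=B_4(3241)$.

Let $K=\{3,4\}$. Let $\Omega$ be the convex set of profiles $P$ with clone set
$K$ such that $1234\in f(P)$ and $1K2\in f(P/K)$. If $f(P/K)$ contains $12K$ and
$1K2$, then $P\in\Omega$ provided that $B_4(P)>0$, or that every vote has $3$
above $4$ (Lemma~\ref{lem:string}). By Proposition~\ref{pro:geo}(2), some lift
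$\rho^*$ of $1K2$ is chosen throughout $\Omega$. Now $\Omega$ contains $1Q$ for
every $Q$ in the copy of $\Sigma^+$ on $\{2,3,4\}$. So $\rho^*-1$ belongs to the
copy of $\mathcal S$, and $\rho^*$ is $1432$, $1324$ or $1342$. We show that the
first case is impossible, and that the other two both imply
\begin{equation}\label{eq:star}
231\in\mathcal S\quad\text{and}\quad\alpha\ge1 .
\end{equation}

\medskip\noindent\textbf{Case $\rho^*=1432$.}\quad
Lemma~\ref{lem:three}(c) applies, so $c=-k$ and $a=-k\omega>0$. Since
$Z'\in\Gamma_{123}$, Lemma~\ref{lem:string} puts $1342+2134+3421$ in
$\Gamma_{1234}$. Thus $1+2\omega\ge0$.

Consider profiles that declone to $12K+1K2+\eps(2K1+K21)$, where the margin of
$3$ over $4$ is $n_1$ among the votes $12K$, is $n_2$ among the votes $K21$, and
is zero among the others. There $B_4=n_1+\omega n_2$ and
$A_4[1342]=c\,n_1+A_4(2341)\,n_2$. Whenever the first is positive, $1432$ is
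chosen, and so the second is nonpositive. Hence $A_4(2341)=c\,\omega=a$.

Now let $P=1234+(1+\eps\omega)\cdot1342+\eps\cdot2341$. Candidate $1$ has a
majority in $P/K$ and $B(P/K)=0$, so $f(P/K)=\{12K,1K2\}$. By
Lemma~\ref{lem:string}, $f(P)$ contains $1234$ and one of $1324$, $1342$. It
does not contain $1342$, since $A_4[1342](P)=-k(1+\omega)+O(\eps)<0$. So
\[
0=A_4(P)=a-(1+\eps\omega)b+\eps a
\]
for all small $\eps$. This gives $b=a$ and $\omega=1$, a contradiction.

\medskip\noindent\textbf{Case $\rho^*=1324$.}\quad
Lemma~\ref{lem:three}(b) gives $\mu\ge1$ and $\omega\ge1$. The wall $A_4$
vanishes on $\Omega$. Within the span of the votes in which $K$ is consecutive,
$\Omega$ contains an open piece of the hyperplane $B(P/K)=0$. After scaling, we
thus have $A_4(\sigma)=B(\sigma/K)$ on these votes. By antisymmetry,
$A_4^\circ(1234)=1$ and $A_4^\circ(2341)=\omega$. Also
$B_4^\circ(1234)=1+\omega-\mu$ and $B_4^\circ(2341)=\alpha+\omega-\beta$.
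Lemma~\ref{lem:hex}, applied at $1U$, gives
\begin{equation}\label{eq:hex}
\alpha+\omega-\beta=\omega(1+\omega-\mu).
\end{equation}
The following three profiles lie in $\Omega$:
\[
2134+\mu(1-\eps)\cdot1342+\mu\eps\cdot1432,\qquad
\omega\cdot1342+2341,\qquad
\omega\cdot1234+3421 .
\]
Indeed, they declone to $213+\mu\cdot132$, $\omega\cdot132+231$ and
$\omega\cdot123+321$, where $B$ vanishes. At each of these some chosen ranking
starts with $1$. For the first this follows from Lemma~\ref{lem:string} with the
clone set $\{1,3\}$, and for the others from decloning $\{2,3\}$. So both $123$
and $132$ are chosen. Finally, $B_4>0$ at the first of the three profiles, and
the other two have $3$ above $4$ in every vote.

As $1324$ is chosen on $\Omega$, the functional $B_4[1324]$ is nonnegative at
these profiles. Its values are $\eps\mu(1-\mu)$, $\beta-\omega$ and
$\omega\mu-\alpha$. Thus $\mu=1$ and $\alpha\le\omega\le\beta$. Now
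\eqref{eq:hex} gives $\omega^2\le\omega$, so $\omega=1$ and $\alpha=\beta=1$. In
particular $B[213]$ vanishes on $\Sigma$, and the tie property gives
$231\in\mathcal S$. So \eqref{eq:star} holds.

\medskip\noindent\textbf{Case $\rho^*=1342$.}\quad
Then $231\in\mathcal S$, so $\omega=1$ and $f_{1/2}$ is admissible. For every
$Q$ in the set $\Sigma^+$ of the rule $f_{1/2}$ on $\{2,3,4\}$, the profile
$Q^{1/2}$ lies in $\Omega$. So Lemma~\ref{lem:three}(a) applies to $f_{1/2}$ as
well, and its parameters $\ell$ and $\omega$ are equal. By \eqref{eq:derived}
they are $1+\alpha/2$ and $3/2$. So \eqref{eq:star} holds.

\medskip\noindent\textbf{A violation of reinforcement.}\quad
By \eqref{eq:star} and Lemma~\ref{lem:three}(a), we may assume that
$a=c=\ell=\omega=1$ and $b=\mu\le1$. Put
\[
q=1234+4123,\qquad p=1243+\tfrac34\cdot3412+\tfrac14\cdot4312 .
\]
Decloning either $\{1,2\}$ or $\{2,3\}$ turns $q$ into a copy of $123+312$.

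We claim that $1234\in f(q)$. For $\lambda>1$ we have
$f(\lambda\cdot123+312)=\{123\}$, since only $\delta_1$ is nonnegative there and
$B>0$. The two declonings thus confine the outcome at $\lambda\cdot1234+4123$ to
$\{1234,1324,1342\}$. Clone unanimity for $\{2,3\}$ selects $1234$, and we let
$\lambda\to1$. Also $1234\in f(p+2341)$, since this profile declones under $K$
to $Z$ and $B_4(p+2341)=\alpha-\frac12>0$. Hence
\begin{equation}\label{eq:viol}
1234\in f\bigl(2q+\eps(p+2341)\bigr).
\end{equation}

Next, the only ranking that starts with $4$ and can be chosen near $q$ is
$4123$. Indeed, $B[321](123+312)=-2$, so the two declonings leave only $4123$
and $4132$, and $B_4[4123](q)=1+\alpha>0$ excludes the latter.

Decloning $\{1,2\}$ in $q+\eps p$ gives a copy of
\[
E=123+312+\eps\bigl(132+\tfrac34\cdot231+\tfrac14\cdot321\bigr).
\]
Here $\delta_1>0$, $\delta_3>0$ and $\delta_2<0$, so
$f(E)\subseteq\{312,132\}$. Moreover $A[312](E)=(1-\mu)(1-\eps/4)\ge0$. So $312$
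is chosen after adding a small multiple of the vote $312$, and by continuity
$312\in f(E)$. Thus $f(q+\eps p)$ contains $4123$ but not $1234$.

Letting $\eps\to0$ also gives $312\in f(123+312)$. Decloning $\{2,3\}$ in
$q+\eps\cdot2341$ gives a copy of $(1-\eps)(123+312)+\eps Z$, which lies in
$\Gamma_{312}$. Thus $4123\in f(q+\eps\cdot2341)$. By reinforcement, the outcome
at the sum of $q+\eps p$ and $q+\eps\cdot2341$ does not contain $1234$. This
contradicts \eqref{eq:viol}. \qed

\subsection{Proof of Proposition~\ref{pro:mu}}

The next lemma transfers a wall from one pair of clones to another, by placing
$z$ between two candidates that are themselves clones. We use it here and again
in the inductive step.

\begin{lemma}\label{lem:sandwich}
Let $m\ge4$, and let $f$ be decisive on $m-1$ and on $m$ candidates. Suppose
that $r$ and $r^{m-2}$ are neighbors, that $s=r-z$ and $s'=r^{m-2}-z$ are
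neighbors with wall $W$, and that
\begin{equation}\label{eq:sand}
A_m(\sigma)=W(\sigma-z)
\end{equation}
whenever $z$ is adjacent to $y$ in $\sigma$. Let $x\le m-3$, and suppose that
$W$ is nonzero on some vote in which $x$ and $y$ are adjacent. Suppose further
that there is a profile $p$ in which $z$ is always adjacent to both $x$ and $y$,
such that $f(p-z)=\{s,s'\}$ and $B_m(p)>0$. Then \eqref{eq:sand} holds whenever
$z$ is adjacent to $x$.
\end{lemma}
\begin{proof}
By antisymmetry, \eqref{eq:sand} also holds when $z$ is adjacent to $v$. So
there are votes $\tau$, with $z$ adjacent to $x$, that satisfy \eqref{eq:sand}
and have $W(\tau-z)$ of either sign. Given $\sigma$ with $z$ adjacent to $x$,
choose such a $\tau$ and $\lambda\ge0$ with
$W(\sigma-z)+\lambda W(\tau-z)=0$. Let $p'=p+\eps(\sigma+\lambda\tau)$. Then
$f(p'-z)=\{s,s'\}$, so some $\rho\in f(p')\subseteq f(p)$ declones to $s$ under
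$\{x,z\}$.

Under $\{y,z\}$, the ranking $\rho$ declones to $s$ or $s'$. So it starts with
$1,\dots,m-3$, and it ends with $vyz$, $vzy$ or $zvy$. The second ending is not
chosen at $p$, because $B_m(p)>0$. The wall between the second and the third is
$A_m$ with $y$ and $z$ exchanged, and its value at $p$ is $W(p-z)=0$. By the tie
property, the third ending is not chosen at $p$ either. Hence $\rho=r$ and
$A_m(p')\ge0$. As $A_m(p)=0$, we get $A_m(\sigma)\ge W(\sigma-z)$. Applying this
to $\sigma$ with $v$ and $y$ exchanged gives the reverse inequality.
\end{proof}

By Proposition~\ref{pro:ell} and Lemma~\ref{lem:three}, every admissible rule
has $\mathcal S=\{123,213\}$, $A=M_{12}$, $\mu\ge0$ and $\omega>0$. Scale $B$ so
that $\omega=1$. If $\mu=0$, then $A=\Delta_1$ and $B=\Delta_2$, and
Proposition~\ref{pro:adjacent} finishes the proof. So suppose that $\mu>0$. The
rules $f_\theta$ are admissible for $0<\theta<1$, and in particular $f$ is
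decisive on four candidates. We compute enough values of $A_4$ and $B_4$ to
reach a contradiction.

We have $f(2\cdot123+213)=\{123\}$. Indeed, decloning $\{1,2\}$ shows that $3$
is not first, and $A$, $B$ and $B[213]$ are positive at this profile. Replacing
$3$ by $34$ and by $43$, with equal weights, gives a profile with outcome
$\{1234,1243\}$ and clone set $\{1,2\}$. By Lemma~\ref{lem:lift}, after scaling,
\[
B_4(1234)=B_4(2134)=0,\qquad B_4(3124)=\mu,\qquad B_4(3412)=1 .
\]
Next take $Q$ in the relative interior of the set $\Sigma^+$ of $f_{1/2}$ on
$\{2,3,4\}$. Then $f(Q^{1/2})=\{1234,1324\}$. By Lemma~\ref{lem:lift} and
antisymmetry, after scaling,
\begin{equation}\label{eq:a4}
A_4(\sigma)=B(\sigma-4)
\end{equation}
whenever $4$ is adjacent to $3$ or to $2$. In particular, $A_4$ vanishes on
votes that start with $1$, and $A_4^\circ(2341)=1$. Lemma~\ref{lem:hex} at $1U$
gives $B_4^\circ=\xi A_4^\circ$.

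Each $f_\theta$ has $\ell=0$ and $\mu\ge0$. By \eqref{eq:derived}, this gives
$B_4(2341)=0$ and, letting $\theta\to0$, also $B_4(1324)\ge0$. At $1342+1432$
the decloned profile $1K2$, where $K=\{3,4\}$, has $12K$ in its outcome. So
$1234$ is chosen by symmetry, and $1324$ is chosen by the tie property.
Therefore $0\le B_4[1324](1342+1432)=-B_4(1324)$, and $B_4(1324)=0$. From
$B_4^\circ(1234)=0$ we then get $B_4(1342)=0$. Thus $B_4$ also vanishes on all
votes that start with $1$.

Now apply Lemma~\ref{lem:sandwich} with $x=1$ and
$p=2143+3412+\lambda\cdot1432$, for large $\lambda$. Its hypotheses hold because
$B(213)=\mu\ne0$, $B_4(p)=1$, and $p-4=213+312+\lambda\cdot132$ has outcome
$\{123,132\}$. So \eqref{eq:a4} holds for all votes. In particular
$A_4^\circ(2134)=\mu-\mu+0=0$. Hence $B_4^\circ(2134)=0$, that is,
$B_4(3142)=\mu$.

Finally, for large $\lambda$, consider
\[
P=2134+\mu\cdot4231+\tfrac32\cdot3142+\lambda\cdot(1324+1342).
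\]
The values found above give
\[
A_4(P)=A_4[1342](P)=B_4[1432](P)=\mu/2>0 .
\]
So none of $1324$, $1432$, $1423$ is chosen. Every chosen ranking starts with
$1$, because $\lambda$ is large. The set $J=\{1,3\}$ is a clone set of $P$, and
$B[J24](P/J)=\mu-\mu=0$. Hence $J42\in f(P/J)$, and its only remaining lift is
$1342$. But by Lemma~\ref{lem:lift}, the wall between $1324$ and $1342$ equals
$B[J24](P/J)=0$ at $P$. The tie property gives $1324\in f(P)$, a contradiction.
\qed

\subsection{Proof of Proposition~\ref{pro:step}}

The rules $f_\theta$ with $0<\theta<1$ are admissible, so they agree with $\MT$
on $m-1$ candidates, as does $f$. In particular, $f$ is decisive on $m$
candidates, and $r$ and $r^{m-1}$ are neighbors. We verify the hypothesis of
Proposition~\ref{pro:adjacent} in four steps. Write $A=A_m$, $B=B_m$, $s=r-z$
and $s^j=r^j-z$.

Call a profile \emph{full} if all its weights are positive. To \emph{split} $x'$
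off $x$ in a full profile $E$, insert $x'$ directly above $x$ in one third of
the weight of each vote, and directly below $x$ in the rest. The
minimum-transfer rankings of the new profile are exactly the rankings $\rho x'$
with $\rho\in\MT(E)$. Indeed, the last term of \eqref{eq:split} is minimal if
and only if $x'$ is spare and last.

\medskip\noindent\textbf{Step 1: votes with $1$ first or last.}\quad
Take a full profile on $\{2,\dots,m-1\}$ whose minimum-transfer rankings are
$2\cdots vy$ and $2\cdots yv$, and split $z$ off $y$ to obtain $Q$. Then
$f(Q^{1/2})=\{r,r^{m-2}\}$. By Lemma~\ref{lem:lift} and antisymmetry, after
scaling, $A=\Delta_{m-2}$ on all votes in which $z$ is adjacent to $y$ or to
$v$.

For a ranking $\sigma$ of $\{2,\dots,m\}$, let $\Delta'(\sigma)$ be $1$ if
$\sigma$ begins with $yz$, $-1$ if it begins with $zy$, and $0$ otherwise. By
\eqref{eq:derived}, there are constants $k_1,k_2$ such that
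\[
B(1\sigma)=k_1\Delta'(\sigma),\qquad B(\sigma1)=k_2\Delta'(\sigma),\qquad
k_1+\theta k_2>0\ \text{ for }0<\theta<1 .
\]
Take a profile on $m-2$ candidates with a unique outcome, and replace the last
candidate of that outcome by all six orders of $v,y,z$, with equal weights. This
gives a profile to which Lemma~\ref{lem:hex} applies. On a vote
$vyz\cdots1$ we have $A^\circ=1$ and $B^\circ=k_2$. On a vote $1vyz\cdots$ we
have $A^\circ=0$ and $B^\circ=k_1$. Hence $k_1=0$, and we may scale $B$ so that
$k_2=1$. We conclude that
\begin{equation}\label{eq:step1}
B^\circ=A^\circ,\qquad\text{and}\qquad
B=\Delta_{m-1}\text{ on votes with $1$ first or last.}
\end{equation}

\medskip\noindent\textbf{Step 2: $B=\Delta_{m-1}$ on votes in which $y$ and $z$
are adjacent.}\quad
For a ranking $\sigma$ of $\{1,\dots,m-1\}$, let $w(\sigma)$ be the value of $B$
on $\sigma$ with $y$ replaced by $yz$. Fix $j\le m-3$, and let $B^j=B[r^j]$.
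Take a full profile $E$ with $f(E)=\{s,s^j\}$, and consider the profiles that
declone to $E$ under $\{y,z\}$. On them, $B$ and $B^j$ are linear functions of
the margins of $y$ over $z$ within the votes of $E$.

The profiles with $B>0$ form a convex subset of $\Gamma_r$. By
Proposition~\ref{pro:geo}(2), one lift of $s^j$ is chosen on all of it, so $B^j$
has constant sign there. Hence $B^j=c_jB$ on votes with $y,z$ adjacent. Since
exchanging $j$ and $j+1$ is an involution and $w\ne0$, we have $c_j=\pm1$.

Thus $|w|$ is invariant under permutations of $1,\dots,m-2$. By
\eqref{eq:step1}, $w$ vanishes on every ranking that does not start with $y$. So
$w$ is not a multiple of $\Delta_j$, and we can choose $E$ as above with
$w(E)\ne0$. Replace $y$ by $yz$ throughout $E$. By Lemma~\ref{lem:string}, both
$r$ and $r^j$ are chosen, so $B>0$ and $B^j\ge0$ there. Hence $c_j=1$. So $w$
itself is invariant, and by \eqref{eq:step1} it equals $1$ on every ranking that
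starts with $y$.

\medskip\noindent\textbf{Step 3: the walls for $j\le m-2$.}\quad
First let $j\le m-3$. For each $x\le m-1$ we find a profile $p$ with clone set
$\{x,z\}$ and $f(p)=\{r,r^j\}$. For $x=y$, use the profile at the end of Step~2.
For $x\le m-2$, take a full profile on $\{1,\dots,m-2\}$ with outcome
$\{s-y,\,s^j-y\}$. Split $y$ off $x$, and insert $z$ between $x$ and $y$ in
every vote. Then $f(p-z)=\{s,s^j\}$. By Step~2, both $B(p)$ and $B^j(p)$ equal
the weight of the votes that start with $y$, which is positive. So
$f(p)=\{r,r^j\}$.

Thus $r$ and $r^j$ are neighbors. By Lemma~\ref{lem:lift}, their wall is a
positive multiple of $\Delta_j$ on the votes in which $z$ is adjacent to $x$.
The multiple does not depend on $x$, because $\Delta_j$ is nonzero on some vote
in which $z$ is adjacent to both $x$ and $y$. In every vote $z$ is adjacent to
some candidate, so the wall is $\Delta_j$.

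Now let $j=m-2$ and $x\le m-3$. Take a full profile on $\{1,\dots,m-2\}$ with
outcome $\{s-y\}$, and let $F$ be the weight of its votes that start with $x$.
Insert $y$ next to $x$ as follows. Put it above $x$ in one third of the weight
of each vote that starts with $x$, and below $x$ in the rest of that weight. Put
it below $x$ in the votes that start with $v$, and above $x$ in all other votes.

The last term of \eqref{eq:split} is then at least $F/3$. Given that the
decloned ranking is $s-y$, equality holds exactly when $y$ is spare and no
candidate other than $v$ is below it. So the new profile has outcome
$\{s,s^{m-2}\}$. Inserting $z$ between $x$ and $y$ gives a profile $p$ with
$B(p)=F/3>0$. Also $\Delta_{m-2}(vyx\cdots)=1$. By Lemma~\ref{lem:sandwich},
$A=\Delta_{m-2}$ on the votes in which $z$ is adjacent to $x$. Together with
Step~1, this gives $A=\Delta_{m-2}$ on all votes.

\medskip\noindent\textbf{Step 4: the last wall.}\quad
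Fix $j\le m-3$, and take $E$ as in Step~2. Replace $y$ by $yz$ and by $zy$, with
equal weights, to obtain $P$. Then $f(P)=\{r,r^j,\bar r,\bar r^j\}$, where the
bar exchanges $y$ and $z$. By Step~3, $\Delta_j$ is the wall between $r$ and
$r^j$, and also between $\bar r$ and $\bar r^j$.

Let $D\in V$ satisfy $\Delta_j(D)=0$ and $B(D)>0$. Then $\bar r$ is not chosen
at $P+\eps D$. By the tie property, $\bar r^j$ is not chosen either, and so both
$r$ and $r^j$ are. Hence $B^j(D)\ge0$. It follows that $B^j$ is a linear
combination of $B$ and $\Delta_j$. Exchanging $y$ and $z$ reverses the signs of
$B$ and $B^j$ but fixes $\Delta_j$, so the coefficient of $\Delta_j$ is zero. By
Step~2, $B^j=B$.

Thus $B$ is invariant under permutations of $1,\dots,m-2$. By \eqref{eq:step1},
$B=\Delta_{m-1}$ on every vote whose first or last candidate is one of
$1,\dots,m-2$. A remaining vote $\sigma$ has $y$ and $z$ at its two ends. Its
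other two cyclic renamings have $v$ at one end, so $B=\Delta_{m-1}$ on them.
Moreover
\[
B^\circ=A^\circ=\Delta_{m-2}^\circ=\Delta_{m-1}^\circ ,
\]
where the last equality holds because cost differences sum to zero around the
cycle in Lemma~\ref{lem:hex}. Hence $B(\sigma)=\Delta_{m-1}(\sigma)$ as well.
Proposition~\ref{pro:adjacent} now gives $f=\MT$ on $m$ candidates. \qed

\section{Material Missing from Section~\ref{sec:comp}}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We reduce from the NP-hard problem of ordering the vertices of a directed graph
so as to minimize the number of backward arcs~\cite{kar}. Let the graph have $k$
arcs. The candidates are the vertices and a new candidate $h$. For each arc
$(x,x')$ create a vote that begins with $xx'h$, and add $2k+1$ votes that begin
with $h$. A ranking that does not start with $h$ costs more than $2k$. In a
ranking that starts with $h$, the votes that begin with $h$ pay nothing. The
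vote for $(x,x')$ pays $1$ if $x$ is above $x'$, and $2$ otherwise. So the cost
is $k$ plus the number of backward arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
On $k$ candidates, the recurrence
$D(S)=\min_{x\in S}\bigl(D(S\setminus\{x\})+t_P(x,S)\bigr)$ finds an optimal
ranking in time $2^k$ times a polynomial. Split each Q-node into nodes with two
children. The leaves below every node still form a clone set. At the root,
declone the sets $K_1,\dots,K_k$ that correspond to its children, where
$k\le\max\{d,2\}$, and solve the decloned instance by the recurrence. Solve each
$P_{K_i}$ recursively, using the subtree of $K_i$. Its clone sets remain clone
sets when votes are removed. Combine the solutions, one clone set at a time, as
in the proof of Theorem~\ref{thm:exist}. The result is optimal by
Proposition~\ref{pro:split}, and the recurrence is used once for each node.
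\end{proof}

\end{document}
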